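\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Di{\lozenge}
\newcommand\imp{\rightarrow}
\newcommand\vf{\varphi}
\newcommand\Log{\mathop{\mathrm{Log}}}
\newcommand\Fin{\mathrm{Fin}}
\newcommand\Un{\mathrm{Un}}
\newcommand\bw{\mathrm{bw}}
\newcommand\bd{\mathrm{bd}}
\newcommand\frF{\mathsf{F}}
\newcommand\frG{\mathsf{G}}
\newcommand\frH{\mathsf{H}}
\newcommand\frE{\mathsf{E}}
\newcommand\frC{\mathsf{C}}
\newcommand\KF{\textsc{K4}}
\newcommand\SF{\textsc{S4}}
\newcommand\GL{\textsc{GL}}
\newcommand\PSPACE{\mathrm{PSpace}}
\newcommand\NP{\mathrm{NP}}
\newcommand\sd[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

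\title{Tabularity is undecidable for transitive modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A modal logic is tabular if it is the logic of a finite frame. For finitely axiomatized logics, tabularity is known to be decidable above $\SF$ and above $\GL$, and undecidable above $\textsc{K}$. We settle the remaining case of $\KF$: tabularity, local tabularity and pretabularity are all undecidable there, already for logics of width two. In fact, no algorithm separates the tabular logics of width two from the undecidable ones. For width one, tabularity and local tabularity are decidable. The proof records a computation in a sum of singletons over a Noetherian order.
\end{abstract}

\section{Introduction}

In the theory of transitive modal logics, algorithmic properties are often explained by the shape of frames. Every transitive frame is a sum of clusters and irreflexive points over a partial order. Shapirovsky \cite{Sha22} proved that satisfiability on sums over Noetherian orders reduces in polynomial space to satisfiability on the summands (with the universal modality), provided that all finite trees are allowed as indices. So the complexity of $\KF$, $\SF$, $\GL$ and many other logics can be read off their semantics. In this paper we ask what can be read off the \emph{axioms} of a transitive logic.

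The most basic question of this kind is whether a given axiom leaves, up to isomorphism, only finitely many rooted frames, all of them finite, which determine the logic. In other words, it is whether the logic is \emph{tabular}. The classical approach, due to Kuznetsov, is to list the maximal non-tabular logics, called \emph{pretabular}. There are five of them above $\SF$ \cite{Mak75a,EM77}, and a countable, effectively described family above $\GL$ \cite{Blok80}, \cite[Chapter 12]{CZ}. Tabularity is decidable in both cases. At the other end, Chagrov showed that it is undecidable for arbitrary normal logics, see \cite{CZ,ZWC01}. Above $\KF$ the classical approach breaks down, since Blok \cite{Blok80} found a continuum of pretabular logics there. Whether the tabularity of $\KF+\vf$ is decidable has remained open; see the discussions in \cite[Chapter 17]{CZ}, \cite{RZW06} and \cite{WZ07}.

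We answer this question in the negative. We construct one finitely axiomatized logic $L\supseteq\KF$ of width two and a computable family of variable-free formulas $\chi_u$, indexed by the inputs $u$ of a universal machine. If the machine halts on $u$, then $L+\chi_u$ is tabular. If it does not, then $L+\chi_u$ is undecidable. Hence every property that lies between tabularity and decidability is undecidable. Among such properties are local tabularity and membership of the satisfiability problem in $\NP$ or in $\PSPACE$. Width two is optimal: all finitely axiomatized transitive logics of width one are decidable \cite{ZA95}, and so is their tabularity problem.

Simulation of machines in modal logics goes back to Thomason and Isard \cite{Isard77}. Chagrov \cite{Cha90} used it to prove that decidability, the finite model property and other properties are undecidable even above $\GL$; for recent results on transitive tense logics, see \cite{CT26}. From this tradition we take two devices: naming points by iterated substitutions, and adding a root that sees the whole computation. The usual simulations do not apply to tabularity in the transitive case. They keep the values of counters on infinite chains, and these chains are generated subframes whether or not the machine halts. In our frames there is no such storage. Two chains are interleaved so that every point of large depth sees a long initial part of the computation, and the lag of one chain behind the other serves as a queue. The lag obeys a nested recurrence. That recurrences of a similar kind can simulate queues was shown, outside modal logic, in \cite{CR12}.

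The paper is organized as follows. Section~\ref{sec:prel} fixes the terminology and collects the known facts we need. Section~\ref{sec:sums} describes the frames and the formulas that name their points. Section~\ref{sec:undec} contains the main result, Theorem~\ref{thm:main}, and its corollaries. Section~\ref{sec:var} deals with pretabularity and with logics of width one. Some open questions are listed in Section~\ref{sec:concl}.

\section{Syntactic and semantic preliminaries}\label{sec:prel}

We work in the language with one modality $\Di$, and put $\Box\vf=\neg\Di\neg\vf$, $\Di^+\vf=\vf\vee\Di\vf$, $\Box^+\vf=\vf\wedge\Box\vf$. The letters $p,q,r,s$ denote variables. A \emph{logic} is a normal modal logic, and $L+\Psi$ is the least logic containing $L\cup\Psi$. A logic is \emph{transitive} if it contains $\KF=\textsc{K}+\Di\Di p\imp\Di p$. A \emph{calculus} is a logic of the form $\KF+\vf$, given by the formula $\vf$. A property of calculi is \emph{decidable} if some algorithm determines from $\vf$ whether $\KF+\vf$ has it.

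All frames $(W,R)$ below are transitive. We say that $z$ \emph{sees} $z'$ if $zRz'$. The \emph{cone} of $z$ is the subframe, or submodel, generated by $z$. The logic of a frame or a class of frames is denoted by $\Log$. For a cardinal $\kappa\geq1$, the \emph{cluster} $\frC_\kappa$ is the frame with $\kappa$ points and the universal relation. We write $\circ$ for $\frC_1$ and $\bullet$ for the irreflexive singleton.

The \emph{depth} of a frame is the supremum of the lengths of sequences $z_1R\dots Rz_n$ in which no $z_{i+1}$ sees $z_i$. The formula
$$\bw_n=\bigwedge_{i\leq n}\Di p_i\imp\bigvee_{i\neq j\leq n}\Di(p_i\wedge\Di^+p_j)$$
is valid in a frame iff no cone contains an antichain of $n+1$ points. A transitive logic is \emph{of width $n$} if it contains $\bw_n$. In particular, $\KF+\bw_1$ is $\textsc{K4.3}$.

A logic is \emph{tabular} if it is the logic of a finite frame, or equivalently of finitely many finite frames. It is \emph{pretabular} if it is not tabular but all its proper extensions are. It is \emph{locally tabular} if for every $n$ it has only finitely many non-equivalent formulas in $n$ given variables.

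\begin{proposition}\label{prop:known}
Let $L$ be a transitive logic.
\begin{enumerate}
\item There is a computable sequence of formulas, independent of $L$, such that $L$ is tabular iff it contains one of them. The rooted frames of a tabular logic have bounded finite size \cite[Section 12.1]{CZ}.
\item There is a computable sequence of formulas $\bd_n$ such that $\bd_n$ is valid exactly in the frames of depth at most $n$. The logic $L$ is locally tabular iff it contains some $\bd_n$ iff its finite frames have bounded depth. In this case all extensions of $L$ have the finite model property \cite{Seg71,Mak75b}, \cite[Sections 8.6 and 12.4]{CZ}.
\item If $L$ is of finite width, then it is Kripke complete \cite{Fine74}.
\item If $L$ is finitely axiomatizable and has the finite model property, then it is decidable (Harrop's theorem, see \cite[Chapter 16]{CZ}).
\end{enumerate}
\end{proposition}

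By the first two items, a transitive logic is tabular iff its finite rooted frames have bounded size. They also show that tabularity and local tabularity of calculi are $\Sigma^0_1$ properties.

\section{Sums that record a computation}\label{sec:sums}

The \emph{sum} of frames $\frF_i$ over a strict partial order $(I,<)$ is their disjoint union in which, in addition, every point of $\frF_i$ sees every point of $\frF_j$ whenever $i<j$, see \cite{Sha22}. The sum over the chain $1<\dots<n$ is written $\frF_1+\dots+\frF_n$. Thus each summand sees those to the right of it.

\subsection{Runs}

Let $g\geq 2$. We call the numbers $1,\dots,g-1$ \emph{letters}. Let $f$ be a partial function from pairs of letters to pairs of letters.

\begin{definition}
Let $u$ be a word of length $\ell\geq1$. The \emph{run on $u$} is the sequence $w_0,w_1,\dots$ that begins with $w_0\dots w_{\ell-1}=u$ and is extended at the stages $k=0,1,\dots$ by the rule
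\begin{equation}\label{eq:run}
(w_{\ell+2k},\,w_{\ell+2k+1})=f(w_{\ell+2k-1},\,w_k).
\end{equation}
The run ends at the first stage where the right-hand side is undefined. Its length is denoted by $T\leq\omega$. Let $\Fin$ be the set of words whose runs are finite.
\end{definition}

\begin{lemma}\label{lem:run}
There are $g$ and $f$ such that $\Fin$ is $\Sigma^0_1$-complete.
\end{lemma}
\begin{proof}
A \emph{queue machine} has a finite set $Q$ of states, a finite alphabet $\Gamma$, and a partial function $\delta$ from $Q\times\Gamma$ to $Q\times(\Gamma\cup\Gamma^2)$. It passes from a configuration $(\sigma,\gamma v)$ to $(\sigma',vv')$ if $\delta(\sigma,\gamma)=(\sigma',v')$, and halts if $\delta(\sigma,\gamma)$ is undefined. These are the clockwise Turing machines of \cite{NW06}, where it is shown that they simulate deterministic one-tape Turing machines. Hence we can fix a queue machine and a state $\sigma_0$ such that halting from $(\sigma_0,v)$, for $v\in\Gamma^+$, is a $\Sigma^0_1$-complete problem.

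Identify the letters with the elements of $Q\times(\Gamma\cup\{*\})$, where $*$ is a new symbol. Let $\sigma$ be the state in a letter $a$, and let $\gamma$ be the symbol in a letter $b$. Put
$$f(a,b)=\begin{cases}
((\sigma,*),(\sigma,*))&\text{if }\gamma=*,\\
((\sigma',\gamma_1),(\sigma',*))&\text{if }\delta(\sigma,\gamma)=(\sigma',\gamma_1),\\
((\sigma',\gamma_1),(\sigma',\gamma_2))&\text{if }\delta(\sigma,\gamma)=(\sigma',\gamma_1\gamma_2),
\end{cases}$$
and leave $f(a,b)$ undefined otherwise.

Given $v\in\Gamma^+$, obtain $u$ by pairing each symbol of $v$ with $\sigma_0$. To stage $k$ of the run on $u$ assign the following configuration: its state is that of $w_{\ell+2k-1}$, and its queue consists of the symbols of $w_k,\dots,w_{\ell+2k-1}$ other than $*$. A stage that reads $*$ leaves this configuration unchanged. Any other stage performs a step of the machine, or ends the run if the machine halts. The queue is never empty, so there are only finitely many stages of the first kind in a row. Thus $u\in\Fin$ iff the machine halts from $(\sigma_0,v)$. Clearly, $\Fin$ is $\Sigma^0_1$.
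\end{proof}

We fix these $g$ and $f$ for the rest of the paper.

\subsection{Ladders}

Consider a word $u$ of length $\ell$ and its run $(w_t)_{t<T}$. Put $j_t=g(\ell+2t)$, so that $j_{t+1}=j_t+2g$. For a letter $a$, put
$$e_a(0)=0,\qquad e_a(1)=a,\qquad e_a(i)=g\quad\text{for }2\leq i\leq 2g.$$
We encode the run by the function $h:\omega\to\omega\cup\{-1\}$ given by
\begin{equation}\label{eq:h}
h(j)=-1\ \text{ for }j<j_0,\qquad h(j_t+i)=gt+e_{w_t}(i)\ \text{ for }t<T,\ 0\leq i\leq 2g.
\end{equation}
If $T$ is finite, we also put $h(j)=gT$ for $j\geq j_T$. The clauses agree where they overlap. The numbers $\ell$, $T$, $j_t$ and the function $h$ depend on $u$, which will be clear from the context.

\begin{example}
Let $g=3$ and $u=2$. Then $j_0=3$, $j_1=9$, and the values $h(0),\dots,h(9)$ are $-1,-1,-1,0,2,3,3,3,3,3$. The two consecutive jumps after $j_0$ encode $w_0=2$. Note that $h(j_1)=j_0$. In general $h(j_{\ell+2k})=j_k$, so at the place where stage $k$ writes, $h$ points to the place where it reads.
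\end{example}

\begin{lemma}\label{lem:h}
The function $h$ is non-decreasing, and $h(j+1)<j$ for all $j$. If $0\leq h(j)<h(j+1)<h(j+2)$, then there is $t<T$ such that $j=j_t$, $h(j)=gt$ and $h(j+1)=gt+w_t$.
\end{lemma}
\begin{proof}
Monotonicity follows from $0<w_t<g$. The inequality $h(j+1)<j$ is trivial if $j+1<j_0$. Otherwise it follows from $gt<j_t-1$ and $gt+w_t<g(t+1)\leq j_t$. Finally, $0\leq h(j)<h(j+1)$ holds only if $j$ is $j_t$ or $j_t+1$ for some $t<T$. Since $j_{t+1}\geq j_t+4$, it holds for both $j$ and $j+1$ only if $j=j_t$.
\end{proof}

\begin{definition}
The \emph{ladder} $\frF_u$ has the points $x_j,y_j$ ($j<\omega$) and the relation
$$x_jRx_i\iff i<j,\qquad x_jRy_i\iff i\leq h(j),\qquad y_jRx_i\iff y_jRy_i\iff i\leq j.$$
A \emph{tower} is a finite sum $\frG_1+\dots+\frG_n$ in which every summand is a ladder or a cluster, and the last summand is a ladder.
\end{definition}

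The relation of a ladder is transitive, because $h$ is non-decreasing and $h(j)<j$. The points $x_j$ are irreflexive and the points $y_j$ are reflexive. Every point sees finitely many points, and no two distinct points see each other. So a ladder is a sum of copies of $\bullet$ and $\circ$ over a Noetherian order.

In a tower, any two irreflexive points are comparable, and so are any two reflexive points. Hence $\bw_2$ is valid in towers. So is $\Di^+\Box\bot$, since every point sees, or is equal to, the point $x_0$ of the last summand.

\subsection{Names of points}

For a formula $\nu$ and $i<\omega$, define
\begin{align*}
\nu[0]&=\nu\wedge\neg\Di\nu, & \nu\sd{i}&=\Di\nu[i]\wedge\neg\Di^+\nu[i+1],\\
\nu[i+1]&=\Di\nu[i]\wedge\neg\Di\Di\nu[i], & \pi(\nu,i)&=\Di\nu\sd{i}\wedge\neg\Di\nu\sd{i+1}.
\end{align*}
Here the brackets bind more tightly than the connectives. Note that $\top[0]$ is equivalent to $\Box\bot$.

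Every $\nu[k]$ has the form $\psi\wedge\neg\Di\psi$. So it is false at reflexive points, and it implies $\neg\Di\nu[k]$. Hence $(\nu[k])[0]$ is equivalent to $\nu[k]$, and by induction the formulas
\begin{equation}\label{eq:shift}
(\nu[k])[i]\leftrightarrow\nu[k+i],\qquad(\nu[k])\sd{i}\leftrightarrow\nu\sd{k+i}
\end{equation}
belong to every logic. We use these equivalences without further mention.

\begin{lemma}\label{lem:names}
Consider a model on a tower and a formula $\nu$. Either all the formulas $\nu[i]$, $\nu\sd{i}$, $\pi(\nu,i)$ are false everywhere, or there is a point $x_j$ of a summand $\frF_u$ such that, for all $i$:
\begin{enumerate}
\item $\nu[i]$ is true exactly at the point $x_{j+i}$ of this summand;
\item $\nu\sd{i}$ is true exactly at the point $y_{j+i}$ of this summand;
\item $\pi(\nu,i)$ is true at an irreflexive point iff it is a point $x_m$ of this summand with $h(m)=j+i$.
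\end{enumerate}
\end{lemma}
\begin{proof}
A formula $\psi\wedge\neg\Di\psi$ is true only at irreflexive points, and it cannot be true at two comparable points. So it is true at no more than one point of the tower. If $\nu[0]$ is false everywhere, then so are the other formulas. Otherwise, let $x_j$ be the point where it is true.

Suppose that $\nu[i]$ is true exactly at $x_m$. Then $\Di\nu[i]$ is true exactly at the points $x_n$ with $n>m$, the points $y_n$ with $n\geq m$, and the points of the summands further left. Since $h(m+1)<m$, the point $x_{m+1}$ sees none of these. Thus $\nu[i+1]$ is true at $x_{m+1}$, and hence only there. The only point in the above list that neither sees $x_{m+1}$ nor equals it is $y_m$. This proves the first two statements.

A point outside the summand sees both $y_{j+i}$ and $y_{j+i+1}$, or neither of them. A point $x_m$ of the summand sees the first but not the second iff $h(m)=j+i$.
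\end{proof}

In the second case of the lemma we say that $\nu$ \emph{names} $x_j$. The next observation holds in arbitrary models.

\begin{lemma}\label{lem:cover}
If $\Di^+\nu[0]\wedge\neg\Di^+\nu[N+1]$ is true at a point, then $\nu[i]$ or $\nu\sd{i}$ is true at this point for some $i\leq N$.
\end{lemma}
\begin{proof}
Take $i\leq N$ such that $\Di^+\nu[i]$ is true at the point and $\Di^+\nu[i+1]$ is false.
\end{proof}

\section{Undecidability}\label{sec:undec}

We now turn to the main result.

\begin{theorem}\label{thm:main}
There are a calculus $L$ of width $2$ and an algorithm that assigns to every non-empty word $u$ a variable-free formula $\chi_u$ such that:
\begin{enumerate}
\item if $u\in\Fin$, then $L+\chi_u$ is tabular;
\item if $u\notin\Fin$, then $L+\chi_u$ is $\Sigma^0_1$-complete, lacks the finite model property, and has infinitely many non-equivalent variable-free formulas.
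\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. Before that we introduce the axioms, check them on towers, and show that they reproduce every run.

\subsection{The axioms}

For a formula $\psi$ without the variable $s$, put
$$\Un(\psi)=\Di^+(\psi\wedge s)\imp\Box^+(\psi\imp s).$$
It says that $\psi$ is true at no more than one point of the cone. For letters $a,b$, put
\begin{align*}
B_a(\nu,\nu')&=\bigwedge_{i\leq 2g}\bigl(\nu[i]\imp\pi(\nu',e_a(i))\bigr),\\
C_{ab}&=\Box^+B_a(p,q)\wedge\Box^+B_b(q[g],r).
\end{align*}
Informally, $B_a(\nu,\nu')$ says that the letter $a$ is encoded at the place $\nu$, and that $h$ sends $\nu$ to $\nu'$. The formula $C_{ab}$ describes the two arguments of $f$ in \eqref{eq:run}.

\begin{definition}
The calculus $L$ is obtained from $\KF$ by adding the following finitely many axioms:
\begin{align}
&\bw_2,\qquad\Di^+\Box\bot,\qquad\Un(p[0]);\tag{A1}\\
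&\Un(p\sd{0});\tag{A2}\\
&C_{ab}\imp B_c(p[2g],q[g])\wedge B_d(p[4g],q[2g])&&\text{if }f(a,b)=(c,d);\tag{A3}\\
&C_{ab}\imp\neg p[2g+1]&&\text{if }f(a,b)\text{ is undefined.}\tag{A4}
\end{align}
For a word $u=w_0\dots w_{\ell-1}$ and a formula $\nu$, put
$$I_u(\nu)=\Box^+\Bigl(\,\bigwedge_{j<j_0}\bigl(\nu[j]\imp\neg\Di\nu\sd{0}\bigr)\wedge\bigwedge_{t<\ell}B_{w_t}(\nu[j_t],\nu[gt])\Bigr).$$
Finally, put $\chi_u=I_u(\top)$ and $L_u=L+\chi_u$.
\end{definition}

\subsection{Validity in towers}

The point of the next lemma is that no valuation can make $C_{ab}$ true in an unintended way.

\begin{lemma}\label{lem:read}
Consider a model on a tower in which $p$ names a point $x_j$ of a summand $\frF_u$. Suppose that $C_{ab}$ is true at a point $z$ which sees, or is equal to, $x_{j+2g}$. Then there are $t,k<T$ such that
$$j=j_t,\qquad t=\ell+2k-1,\qquad w_t=a,\qquad w_k=b,$$
and $q$ names the point $x_{gt}$ of the same summand.
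\end{lemma}
\begin{proof}
The points $x_j,x_{j+1},x_{j+2}$ lie in the cone of $z$, so $B_a(p,q)$ is true at them. Hence $\pi(q,0)$, $\pi(q,a)$ and $\pi(q,g)$ are true at these three points, respectively. By Lemma~\ref{lem:names}, $q$ names a point $x_i$ of the same summand, and
$$h(j)=i,\qquad h(j+1)=i+a,\qquad h(j+2)=i+g.$$
By Lemma~\ref{lem:h}, there is $t<T$ with $j=j_t$, $i=gt$ and $w_t=a$.

It follows that $q[g]$ names $x_m$, where $m=g(t+1)\leq j$. So $x_m,x_{m+1},x_{m+2}$ also lie in the cone of $z$. The same argument, applied to $B_b(q[g],r)$, gives $k<T$ with $m=j_k$ and $w_k=b$. Finally, $g(t+1)=j_k$ means that $t+1=\ell+2k$.
\end{proof}

\begin{lemma}\label{lem:valid}
Consider a model on a tower.
\begin{enumerate}
\item The axioms \textup{(A1)--(A3)} are true everywhere.
\item An axiom \textup{(A4)} can be false only at the point $x_{j_T+1}$ of a summand whose run has finite length $T$.
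\item If $\nu$ names the point $x_0$ of a summand $\frF_u$, then $I_u(\nu)$ is true everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two formulas in (A1) were considered in Section~\ref{sec:sums}. The third one and (A2) hold by Lemma~\ref{lem:names}. By the same lemma and \eqref{eq:h}, we have:
\begin{equation}\label{eq:block}
\begin{array}{c}
\text{if $t<T$, and $\nu$, $\nu'$ name the points $x_{j_t}$, $x_{gt}$ of one summand,}\\
\text{then $B_{w_t}(\nu,\nu')$ is true everywhere.}
\end{array}
\end{equation}
Together with $h(j)=-1$ for $j<j_0$, this gives the third statement.

Suppose that an axiom (A3) or (A4) is false at $z$. Then $C_{ab}$ is true at $z$. Since the conclusion is false, $p[i]$ is true at $z$ for some $i\geq2g$. So $p$ names some $x_j$ and $z=x_{j+i}$. Take $t$ and $k$ as in Lemma~\ref{lem:read}. Then $(a,b)$ is the argument of $f$ at stage $k$ of the run.

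If $f(a,b)=(c,d)$, then $w_{t+1}=c$ and $w_{t+2}=d$. The formulas $p[2g]$, $q[g]$, $p[4g]$, $q[2g]$ name $x_{j_{t+1}}$, $x_{g(t+1)}$, $x_{j_{t+2}}$, $x_{g(t+2)}$, respectively. By \eqref{eq:block}, the conclusion of (A3) is true everywhere, which is a contradiction.

If $f(a,b)$ is undefined, then $T=t+1$. In this case $i=2g+1$, so $z=x_{j_T+1}$.
\end{proof}

\subsection{Deriving a run}

\begin{lemma}\label{lem:derive}
Let a transitive logic contain \textup{(A3)} and \textup{(A4)}. Let $\nu$ be a formula, and let $(w_t)_{t<T}$ be the run on a word $u$. Then the logic contains
\begin{equation}\label{eq:derive}
I_u(\nu)\imp\Box^+B_{w_t}(\nu[j_t],\nu[gt])
\end{equation}
for every $t<T$. If $T$ is finite, it also contains $I_u(\nu)\imp\neg\Di^+\nu[j_T+1]$.
\end{lemma}
\begin{proof}
For $t<\ell$, formula \eqref{eq:derive} follows from the definition of $I_u$. We continue by induction on the stages. Suppose that the run reaches stage $k$, and that \eqref{eq:derive} has been derived for all indices up to $t=\ell+2k-1$. Note that $k\leq t$. Put $a=w_t$ and $b=w_k$, and consider the substitution
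\begin{equation}\label{eq:subst}
p\mapsto\nu[j_t],\qquad q\mapsto\nu[gt],\qquad r\mapsto\nu[gk].
\end{equation}
Since $g(t+1)=j_k$, it sends $q[g]$ to a formula equivalent to $\nu[j_k]$. So by \eqref{eq:derive} for $t$ and for $k$, the formula $I_u(\nu)$ implies the corresponding instance of $C_{ab}$.

If $f(a,b)$ is defined, then by (A3) the formula $I_u(\nu)$ implies
$$B_{w_{t+1}}(\nu[j_{t+1}],\nu[g(t+1)])\wedge B_{w_{t+2}}(\nu[j_{t+2}],\nu[g(t+2)]).$$
Otherwise $T=t+1$, and by (A4) it implies $\neg\nu[j_T+1]$. In either case we may prefix the conclusion with $\Box^+$, because $I_u(\nu)\imp\Box^+I_u(\nu)$ belongs to $\KF$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $z$ be a point of the canonical model of a logic that contains $L$. This model is transitive, and its distinct points are separated by formulas. Substitute $\nu[i]$ for $p$ and a separating formula for $s$ in $\Un(p[0])$ and in (A2). We obtain:
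\begin{equation}\label{eq:unique}
\text{each of $\nu[i]$, $\nu\sd{i}$ is true at no more than one point of the cone of $z$.}
\end{equation}

\begin{proof}[Proof of the first statement]
Let $u\in\Fin$ and $N=j_T$. The logic $L_u$ contains $\Di^+\top[0]$ by (A1), and $\neg\Di^+\top[N+1]$ by Lemma~\ref{lem:derive}. By Lemma~\ref{lem:cover} and \eqref{eq:unique}, every cone of its canonical model has at most $2N+2$ points.

All subsets of such a cone are definable, so its frame validates $L_u$. Every formula outside $L_u$ is refuted in one of these cones. Up to isomorphism, there are only finitely many frames of this size. Hence $L_u$ is tabular.
\end{proof}

\begin{proof}[Proof of the second statement]
Let $u\notin\Fin$. For a non-empty word $v$, consider the formulas
$$\theta=s\wedge\Box^+\bigl(s\imp\Di p[0]\wedge\Di(\neg s\wedge\Di s)\bigr),\qquad\psi_v=\neg(I_v(p)\wedge\theta).$$
We claim that
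\begin{equation}\label{eq:reduction}
\psi_v\in L_u\iff v\in\Fin.
\end{equation}

Suppose that $v\notin\Fin$, and consider the tower $\frC_2+\frF_v+\frF_u$. Both runs are infinite, and $\top$ names the point $x_0$ of the last summand. So the tower validates $L_u$ by Lemma~\ref{lem:valid}. Make $p$ true only at the point $x_0$ of the middle summand, and make $s$ true only at one point $z$ of $\frC_2$. Then $\theta$ is true at $z$, and so is $I_v(p)$ by Lemma~\ref{lem:valid}. Thus $\psi_v\notin L_u$.

Suppose that $v\in\Fin$. We show that $\psi_v$ belongs even to $L$. Otherwise $I_v(p)\wedge\theta$ is true at a point $z_0$ of the canonical model of $L$. By Lemma~\ref{lem:derive}, $\neg\Di^+p[N+1]$ is true at $z_0$ for some $N$. The formula $\theta$ yields a sequence $z_0Rz_1Rz_2R\dots$ in which $s$ is true exactly at the terms with even indices. By transitivity, all the terms satisfy $\Di p[0]\wedge\neg\Di^+p[N+1]$.

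By Lemma~\ref{lem:cover} and \eqref{eq:unique}, the sequence has only finitely many distinct terms. So some $z_n$ and $z_{n+1}$ see each other. In particular $z_n$ is reflexive, so by Lemma~\ref{lem:cover} it satisfies some $p\sd{i}$. This formula is a Boolean combination of formulas beginning with $\Di$, and $z_n$ and $z_{n+1}$ see the same points. Hence $p\sd{i}$ is true at $z_{n+1}$ as well, and $z_n=z_{n+1}$ by \eqref{eq:unique}. But these points differ on $s$. This contradiction proves \eqref{eq:reduction}.

Being finitely axiomatized, $L_u$ is $\Sigma^0_1$. By \eqref{eq:reduction} and Lemma~\ref{lem:run}, it is $\Sigma^0_1$-complete. By Proposition~\ref{prop:known}(4), it lacks the finite model property. Finally, $\frF_u$ validates $L_u$, and the variable-free formulas $\top[i]$ define distinct points of $\frF_u$. So they are pairwise non-equivalent in $L_u$.
\end{proof}

\subsection{Corollaries}

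Theorem~\ref{thm:main} reduces $\Fin$ to both tabularity and local tabularity. With the remark after Proposition~\ref{prop:known}, this gives

\begin{corollary}\label{cor:tab}
The problems whether $\KF+\vf$ is tabular and whether $\KF+\vf$ is locally tabular are $\Sigma^0_1$-complete. They remain so for calculi of width $2$.
\end{corollary}

The gap between the two cases of the theorem yields a more general statement.

\begin{corollary}\label{cor:rice}
Suppose that every tabular calculus has a property $\mathcal{P}$, and that every calculus with $\mathcal{P}$ is decidable. Then $\mathcal{P}$ is undecidable, already for calculi of width $2$.
\end{corollary}

For example, $\mathcal{P}$ can be the polynomial model property, or membership of the satisfiability problem in $\NP$ or in $\PSPACE$. It can also be the finite model property or decidability itself. For the last two properties, the result without the bound on width is due to Chagrov \cite{Cha90}.

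By Theorem~\ref{thm:main}(2), there are undecidable calculi of width two. We also see that the frame of a tabular calculus can be very large compared with its axiom.

\begin{corollary}
There is no computable function $\beta$ such that every tabular calculus $\KF+\vf$ is the logic of a frame with at most $\beta(\vf)$ points.
\end{corollary}
\begin{proof}
Let $u\in\Fin$ and $N=j_T$. The cone of $y_N$ in $\frF_u$ does not contain $x_{N+1}$, so it validates $L_u$ by Lemma~\ref{lem:valid}. Hence $\top[0],\dots,\top[N]$ are pairwise non-equivalent in $L_u$. The logic of a frame with $n$ points has at most $2^n$ non-equivalent variable-free formulas. So $T\leq N<2^{\beta(\vf)}$, where $\vf$ is the conjunction of the axioms of $L_u$. A computable bound on the lengths of finite runs would make $\Fin$ decidable.
\end{proof}

\section{Variations}\label{sec:var}

In this section we adapt the construction to pretabularity, and then show that the bound on width in Corollary~\ref{cor:tab} cannot be lowered.

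\subsection{Pretabularity}

The idea is to let the last reflexive point of a finite computation grow into a cluster, and to leave the frame no other freedom. Let $L_u^*$ be the calculus with the axioms (A1), (A3), (A4), $\chi_u$, and the following axioms in place of (A2):
\begin{align}
&\Di^+(p\sd{0}\wedge s)\imp\Box^+(p\sd{0}\imp\Di s);\tag{P1}\\
&p\sd{1}\imp\Di p\sd{0};\tag{P2}\\
&C_{ab}\imp\Un(p\sd{i})&&\text{if }f(a,b)\text{ is defined and }2g\leq i<6g;\tag{P3}\\
&\Un(\top\sd{j})&&\text{for }j<j_\ell.\tag{P4}
\end{align}

\begin{theorem}\label{thm:pretab}
The calculus $L_u^*$ is pretabular iff $u\in\Fin$. Hence pretabularity is undecidable for calculi of width $2$.
\end{theorem}

Let $u\in\Fin$ and $N=j_T$. Let $\frE_\kappa$ be the ladder $\frF_u$ with $y_N$ replaced by the cluster $\frC_\kappa$, and let $\frG_\kappa$ be the subframe of $\frE_\kappa$ generated by this cluster. Thus $\frG_\kappa$ consists of $x_0,\dots,x_N$, $y_0,\dots,y_{N-1}$ and the cluster.

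\begin{lemma}\label{lem:exact}
If $u\in\Fin$, then the rooted frames of $L_u^*$ are, up to isomorphism, the cones of the frames $\frG_\kappa$.
\end{lemma}
\begin{proof}
In the proofs of Lemmas~\ref{lem:names}, \ref{lem:read} and \ref{lem:valid}, the fact that $y_N$ is a single point was needed only for (A2). So, apart from (A2), these lemmas hold for $\frE_\kappa$ if $y_N$ is read as the whole cluster. Since $x_{N+1}$ is not in $\frG_\kappa$, the axioms (A1), (A3), (A4) and $\chi_u$ are valid in $\frG_\kappa$. So are (P1), (P2) and (P4), by Lemma~\ref{lem:names} and the inequality $j_\ell\leq N$.

Suppose that (P3) is false at a point $z$ of $\frE_\kappa$. Then $p\sd{i}$ defines the cluster, and $z$ sees the cluster. So $p$ names $x_j$, where $j=N-i$, and $z$ sees $x_{j+2g}$. By Lemma~\ref{lem:read}, $j=j_t$ for some $t$, and $(a,b)$ is the argument of $f$ at the stage that follows $w_t$. As $f(a,b)$ is defined, $T\geq t+3$. Hence $N\geq j+6g>j+i$, which is a contradiction. Thus $\frG_\kappa$ validates $L_u^*$.

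Conversely, let $\frH$ be a rooted frame of $L_u^*$. For $j\leq N$, let $X_j$ and $Y_j$ be the sets defined in $\frH$ by $\top[j]$ and $\top\sd{j}$. They cover $\frH$ by (A1) and Lemmas~\ref{lem:derive} and \ref{lem:cover}. By (A1), each $X_j$ has at most one point, and this point is irreflexive. By (P1), the relation is universal on each $Y_j$.

For $j<j_\ell$, the set $Y_j$ has at most one point by (P4). The same is true for $j_\ell\leq j<N$. Indeed, at each stage $k$ where $f$ is defined, apply the substitution \eqref{eq:subst} with $\nu=\top$ to (P3). Its premise is derivable, as in Lemma~\ref{lem:derive}, and we obtain $\Un(\top\sd{j})$ for $j_{\ell+2k}\leq j<j_{\ell+2k+2}$.

It remains to determine the relation. We have:
\begin{itemize}
\item a point of $X_{j+1}$ sees a point of $X_j$, by the definition of $\top[j+1]$;
\item a point of $Y_j$ sees a point of $X_j$ and no point of $X_{j+1}$, by the definition of $\top\sd{j}$;
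\item a point of $Y_{j+1}$ sees a point of $Y_j$, by (P2);
\item a point of $X_j$ sees no point of $Y_{h(j)+1}$, and sees a point of $Y_{h(j)}$ if $h(j)\geq0$, by $\chi_u$ and \eqref{eq:derive}.
\end{itemize}
By transitivity, a point of $X_j$ or $Y_j$ sees all the sets that $x_j$ or $y_j$ sees in $\frF_u$, and these sets are non-empty. There are no other arrows. An arrow from $X_j$ to $X_i$ with $i\geq j$ would make the point of $X_j$ reflexive. An arrow from $Y_j$ to $X_i$ or $Y_i$ with $i>j$ would give an arrow to $X_{j+1}$. An arrow from $X_j$ to $Y_i$ with $i>h(j)$ would give an arrow to $Y_{h(j)+1}$. In particular, the sets $X_j$, $Y_j$ are pairwise disjoint. So $\frH$ is isomorphic to a cone of $\frG_\kappa$, where $\kappa=\max\{1,|Y_N|\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pretab}]
Let $u\notin\Fin$. By Lemmas~\ref{lem:names} and \ref{lem:valid}, the towers $\frF_u$ and $\frC_2+\frF_u$ validate $L_u^*$. The formula $s\wedge\Box^+(s\imp\Di(\neg s\wedge\Di s))$ is satisfiable in the second tower but not in the first. So $\Log\frF_u$ is a proper extension of $L_u^*$. It has infinite depth, hence is not tabular. Thus $L_u^*$ is not pretabular.

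Let $u\in\Fin$. The logic $L_u^*$ is Kripke complete by Proposition~\ref{prop:known}(3), and its frames have bounded depth by Lemma~\ref{lem:exact}. So all its extensions have the finite model property. Its finite rooted frames are the frames $\frG_m$ with $1\leq m<\omega$ and the finitely many proper cones of $\frG_1$. Hence $L_u^*=\Log\{\frG_m\mid 1\leq m<\omega\}$, and this logic is not tabular.

A proper extension of $L_u^*$ fails in some $\frG_m$. Then it fails in every $\frG_n$ with $n\geq m$, since $\frG_m$ is a p-morphic image of $\frG_n$. So it has only finitely many finite rooted frames, and is tabular.
\end{proof}

\subsection{Sums over linear orders}

The finite rooted frames of $\textsc{K4.3}$ are the finite sums of clusters and copies of $\bullet$ over linear orders. For these sums the classical approach works. The argument is elementary, and we include it to locate the threshold.

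\begin{proposition}
Tabularity and local tabularity are decidable for calculi of width $1$.
\end{proposition}
\begin{proof}
Let $\Lambda=\textsc{K4.3}+\vf$, and let $n$ be the number of subformulas of $\vf$. Write $\bullet^m$ and $\circ^m$ for the sums of $m$ copies of a singleton over a chain. For each $k\geq0$, consider the following five families of frames, indexed by $m\geq1$:
\begin{equation}\label{eq:families}
\bullet^m,\qquad\circ^m+\bullet^k,\qquad\bullet^m+\circ+\bullet^k,\qquad\frC_m+\bullet^k,\qquad\frC_m+\circ+\bullet^k.
\end{equation}

If $\vf$ is valid in the member with $m=n+1$, then it is valid in the whole family. To see this, take a model on some member that refutes $\vf$. In the part that depends on $m$, keep the refuting point (or any point, if the refuting point lies elsewhere). For each subformula of $\vf$ that is true somewhere in this part, also keep a rightmost point where it is true. Delete the other points of this part. The truth values of the subformulas are preserved, so $\vf$ is refuted in a member with $m\leq n+1$. That member is a generated subframe or a p-morphic image of the member with $m=n+1$.

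We claim that $\Lambda$ is not tabular iff $\vf$ is valid in one of the frames \eqref{eq:families} with $m=n+1$ and $k\leq n$. We also claim that $\Lambda$ is not locally tabular iff $\vf$ is valid in such a frame of one of the first three kinds. Both conditions are decidable.

The ``if'' parts follow from the previous paragraph. For the converse, put $m=n+1$ and assume that $\vf$ is not valid in $\bullet^m$. Then every sufficiently large finite rooted frame of $\Lambda$ ends with a cluster followed by $\bullet^k$, where $k\leq n$. If its depth is large enough, then it has $m$ clusters, or $m$ consecutive irreflexive points to the left of the last cluster. If its depth is bounded and its size is large enough, then it has a cluster with at least $m$ points.

In the first case, take the cone of the $m$-th cluster from the right, and send each point outside $\bullet^k$ to the first cluster it sees. This is a p-morphism onto $\circ^m+\bullet^k$. In the other two cases, take the cone that begins with the $m$ irreflexive points or with the large cluster. Collapse the points between these and $\bullet^k$, if there are any, into one reflexive point, and reduce the large cluster to $m$ points. This is a p-morphism onto a frame of the third, fourth or fifth kind. Both claims now follow from Proposition~\ref{prop:known}.
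\end{proof}

\section{Conclusion}\label{sec:concl}

When all finite trees are allowed as indices, sums of clusters and singletons over Noetherian orders have satisfiability problems in $\PSPACE$ \cite{Sha22}. We have seen that a single axiom restricting such sums can make the logic tabular or undecidable, and that no algorithm can tell which. This happens as soon as two incomparable points are permitted.

The following questions remain.
\begin{itemize}
\item Tabularity under a promise

In the second case of Theorem~\ref{thm:main}, the logic lacks the finite model property. Is there an algorithm that decides tabularity correctly for all calculi that have this property?

\item The degree of pretabularity

Theorem~\ref{thm:pretab} shows that pretabularity is $\Sigma^0_1$-hard. We do not know its exact place in the arithmetical hierarchy.

\item Intermediate classes

Ladders use both reflexive and irreflexive points, and the results for $\SF$ and $\GL$ show that neither kind can be dropped. For which subframe logics $\Lambda\supseteq\KF$ is tabularity decidable above $\Lambda$?
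\end{itemize}

\end{document}
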